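\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\miss}{miss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Mantel Theorem for Graphs of Minimum Degree $3n/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Mantel's theorem, a largest triangle-free subgraph of a complete graph is bipartite. Erd\H{o}s asked in which other graphs the largest triangle-free and the largest bipartite subgraphs have the same size. In 2006 Balogh, Keevash and Sudakov proved that large $n$-vertex graphs of minimum degree at least $0.791n$ have this property. They showed that no constant below $3/4$ would do, and conjectured that minimum degree $(3/4+o(1))n$ is enough.

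We prove their conjecture, for every $n$ and without the error term: minimum degree $3n/4$ suffices. If the minimum degree is greater than $3n/4$, then every largest triangle-free subgraph is bipartite.
\end{abstract}

\section{Introduction}

Many classical theorems of extremal graph theory describe the largest subgraphs of a complete graph with a given property, and it is natural to ask how many edges the host graph can lose before the description fails. We study this question for Mantel's theorem. Given a graph $G$, let $t(G)$ be the largest number of edges in a triangle-free subgraph of $G$, and let $b(G)$ be the largest number of edges in a bipartite subgraph. Clearly $t(G)\ge b(G)$. Erd\H{o}s \cite{Erdos84} asked for conditions on $G$ that force equality. We first recall what is known, and then state our results.

\subsection{Background}

Mantel's theorem \cite{Mantel} says that $t(K_n)=b(K_n)$. Babai, Simonovits and Spencer \cite{BSS} proved that $t(G)=b(G)$ for almost all graphs, and DeMarco and Kahn \cite{DK} showed that the equality holds with high probability in $G_{n,p}$ once $p\ge C\sqrt{(\log n)/n}$.

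Minimum degree conditions were introduced to the problem by Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}, in their paper on density conditions for triangles in multipartite graphs. Let $\delta_c$ be the infimum of all $c$ such that every sufficiently large $n$-vertex graph $G$ of minimum degree at least $cn$ has $t(G)=b(G)$. They proved that $0.675\le\delta_c\le0.85$. Balogh, Keevash and Sudakov improved both bounds.

\begin{theorem}[Balogh, Keevash and Sudakov \cite{BKS}]\label{thm:BKS}
We have $3/4\le\delta_c<0.791$.
\end{theorem}

\noindent For the lower bound, start with a balanced blow-up of the pentagon, which is triangle-free and has $n^2/5$ edges. Turn each class into a clique, and add each remaining pair independently with a fixed probability slightly below $3/8$. With high probability, the resulting graph has minimum degree close to $3n/4$ and no cut with $n^2/5$ edges. Balogh, Keevash and Sudakov conjectured that this example gives the right constant.

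\begin{conj}[Balogh, Keevash and Sudakov \cite{BKS}]\label{conj:BKS}
Every $n$-vertex graph $G$ of minimum degree at least $(3/4+o(1))n$ satisfies $t(G)=b(G)$.
\end{conj}

\noindent Qian, Xie and Ge \cite{QXG} obtained bounds for the analogous problem about larger cliques, and restated Conjecture \ref{conj:BKS} as open. To our knowledge, the bound $0.791$ has not been improved.

\subsection{Our results}

We prove Conjecture \ref{conj:BKS} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[\rm (1)] If $\delta(G)\ge 3n/4$, then $t(G)=b(G)$.
\item[\rm (2)] If $\delta(G)>3n/4$, then every triangle-free subgraph of $G$ with $t(G)$ edges is bipartite.
\end{itemize}
\end{theorem}

\noindent Together with Theorem \ref{thm:BKS}, this gives $\delta_c=3/4$. Note that $n$ is not assumed to be large.

Our plan resembles that of the density Tur\'an theorem of Narins and Tran \cite{NT}, which builds on work of Pfender \cite{Pfender}. They first isolate a large subgraph whose structure is known. Their \emph{infracolourable structures} then pay for the extra edges at each exceptional vertex with pairs that are missing across the partition, and what remains is an inequality between class sizes. We follow them in charging for exceptional vertices, but with different lemmas.

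The triangle-free subgraphs that we have to consider may have as few as $3n^2/16$ edges, so they need not be nearly bipartite. As in \cite{BKS}, we therefore delete vertices of small degree until a structure theorem applies. We use the theorem of Brandt and Thomass\'e, which is the only deep result that we quote. Since the non-edges of $G$ can spoil any one partition, the payment is made on average over a random partition. The final inequality, which in \cite{NT} is Chebyshev's sum inequality, is here an inequality for cyclic sequences (Proposition \ref{prop:cyclic}).

\subsection{Organisation}

Section \ref{sect:prelim} describes dense triangle-free graphs and introduces charged cuts, our tool for bounding $b(G)$. Section \ref{sect:main} reduces Theorem \ref{thm:main} to Proposition \ref{prop:cyclic}, which is proved in Section \ref{sect:cyclic}. Three computational lemmas are postponed to Section \ref{sect:missing}. Section \ref{sect:concluding} contains a consequence and some open questions.

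\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

We write $v(G)$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of a graph $G$. The neighbourhood of a vertex $v$ is $N(v)$, and $\deg(v,A)=|N(v)\cap A|$. The number of edges inside a set $A$ is $e(A)$, and the number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. A \emph{blow-up} of a graph is obtained by replacing its vertices by non-empty independent sets, called \emph{classes}, and its edges by complete bipartite graphs. We put $x_+=\max\{x,0\}$.

\subsection{Dense triangle-free graphs}\label{sect:dense}

For $k\ge1$, the \emph{Andr\'asfai graph} $\Gamma_k$ has vertex set $\bZ_{3k-1}$, two vertices being adjacent if their difference lies in $\{k,\ldots,2k-1\}$. Thus $\Gamma_1=K_2$ and $\Gamma_2=C_5$, and $\Gamma_k$ is not bipartite for $k\ge2$.

For $i\ge2$, colour the vertices $0,\ldots,i-1$ of $\Gamma_i$ red, the vertices $i,\ldots,2i-1$ green, and the vertices $2i,\ldots,3i-2$ blue. Add a hexagon $avcubw$ and an edge $xy$. Join $x$ to $a,b,c$ and $y$ to $u,v,w$. Finally, join $a,u$ to all red vertices, $b,v$ to all green vertices, and $c,w$ to all blue vertices. For $\mu,\nu\in\{0,1\}$, the \emph{Vega graph} $\Upsilon_i^{\mu\nu}$ is obtained from this graph by deleting $y$ if $\mu=1$, and deleting $2i-1$ if $\nu=1$.

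The next theorem comes from a manuscript of Brandt and Thomass\'e \cite{BT}. \L uczak, Polcyn and Reiher \cite{LPR} have since given a complete proof of a stronger statement, and we follow their notation.

\begin{theorem}[Brandt and Thomass\'e]\label{thm:BT}
Every maximal triangle-free graph $K$ with $\delta(K)>v(K)/3$ is a blow-up of an Andr\'asfai graph or of a Vega graph.
\end{theorem}

Vega graphs turn out to be too sparse to matter. This follows from the next lemma, which is proved in Section \ref{sect:missing}.

\begin{lemma}\label{lem:Vega}
If $K$ is a blow-up of a Vega graph and $\delta(K)>v(K)/3$, then $e(K)\le\frac3{16}v(K)^2$.
\end{lemma}

Now let $K$ be a blow-up of $\Gamma_k$ on $mn$ vertices, where $k\ge2$ and $0<m\le1$, and suppose that $\delta(K)>mn/3$. For $j\in\bZ_{3k-1}$, let $V_j$ be the class of the vertex $jk$. As $3k=1$ in $\bZ_{3k-1}$, this lists every class once, and $V_i$ is adjacent to $V_j$ if and only if $i-j\in\{1,4,\ldots,3k-2\}$. Let $N_j$ be the neighbourhood of the vertices of $V_j$, and define $\pi_j>0$, $X_j$ and $W$ by
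\begin{equation}\label{eq:pi}
|N_j|=(m+\pi_j)\frac n3,\qquad X_j=\pi_{j-1}+\pi_j+\pi_{j+1},\qquad W=\sum_j\pi_jX_j.
\end{equation}
The following facts are standard; see \cite{LPR21,BMM} for similar counts.

\begin{lemma}\label{lem:And}
In this situation the following hold.
\begin{itemize}
\item[\rm (1)] Every independent set of $K$ is contained in some $N_j$.
\item[\rm (2)] We have $|V_j|=X_jn/3$, $\sum_j\pi_j=m$ and $e(K)=\bigl(\frac{m^2}6+\frac W{18}\bigr)n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In an independent set of $\Gamma_k$, pick two vertices at the largest cyclic distance, say $0$ and $t$ with $0\le t\le k-1$. Since $3t<3k-1$, every vertex within distance $t$ of both lies in $\{0,\ldots,t\}$. All these vertices are adjacent to $2k-1$.

(2) The sets $N_{j-1},N_j,N_{j+1}$ cover $V_j$ twice and every other class once. Hence $mn+|V_j|=(3m+X_j)n/3$, which is the first identity. Summing it over $j$ gives the second. The third follows from $2e(K)=\sum_j|V_j||N_j|$.
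\end{proof}

\subsection{Charged cuts}

We shall know nothing about the non-edges of $G$ except that each vertex lies in few of them. We therefore put charges on the vertices, and pay for a non-edge across a random cut with the charges at its two ends.

\begin{definition}\label{def:cut}
Fix $n$. Let $K$ be a graph on $mn\le n$ vertices, and put $\tau=1-m$. A \emph{charged cut} of $K$ consists of a random function $\xi\colon V(K)\to[-1,1]$, a number $q_0\in[0,\frac14]$ and a function $q\colon V(K)\to[q_0,\infty)$. Let $p(u,v)=\frac12\bigl(1-\bE[\xi(u)\xi(v)]\bigr)$. The \emph{imbalance}, \emph{excess} and \emph{total charge} are
\[
\imb=\frac14\,\bE\Bigl[\Bigl(\sum_v\xi(v)\Bigr)^2\Bigr],\quad
\exc=\frac12\sum_{(u,v)}\bigl(p(u,v)-q(u)-q(v)\bigr)_+,\quad
Q=\sum_vq(v)+\bigl(\tfrac12-q_0\bigr)\tau n,
\]
where $(u,v)$ runs over the ordered pairs of vertices that are not adjacent in $K$, including those with $u=v$. The \emph{value} of the charged cut is
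\[
\val=\frac{n^2}4-\imb-\exc-\frac{nQ}4.
\]
\end{definition}

\begin{lemma}\label{lem:cut}
Let $G$ be a graph on $n$ vertices, and let $K$ be a graph with $V(K)\subseteq V(G)$. Every charged cut of $K$ satisfies
\[
b(G)\ge\val-|E(K)\setminus E(G)|+\bigl(\delta(G)-\tfrac34n\bigr)Q.
\]
\end{lemma}

\begin{proof}
On $T=V(G)\setminus V(K)$ put $\xi=0$ and $q=\frac12-q_0$. The charges now add up to $Q$, and every pair with an end in $T$ has $p(u,v)=\frac12\le q(u)+q(v)$. Given $\xi$, put each vertex $v$ on the first side of a cut with probability $\frac12(1+\xi(v))$, independently. Distinct vertices $u,v$ are separated with probability $p(u,v)$. Let $F$ be the set of ordered pairs that are not adjacent in $G$, including the pairs $(v,v)$. Then
\[
b(G)\ge\frac12\sum_{u,v\in V(G)}p(u,v)-\frac12\sum_{(u,v)\in F}p(u,v).
\]
The first term equals $n^2/4-\imb$. In the second, the edges of $K$ contribute at most $|E(K)\setminus E(G)|$. Each vertex is the first entry of at most $n-\delta(G)$ pairs in $F$, so the other pairs contribute at most $\exc+(n-\delta(G))Q$.
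\end{proof}

Most of our charged cuts come from one construction. Given a partition of $V(K)$ into sets $A_0,A_1,B_0,B_1,R$, the \emph{five-part cut} takes $\xi$ to be one of the functions $\xi',\xi''$ below, each with probability $\frac12$, and has $q_0=0$.
\[
\begin{array}{c|ccccc}
 &A_0&A_1&B_0&B_1&R\\ \hline
\xi'&1&1&-1&0&-1\\
\xi''&1&0&-1&-1&1\\
q&0&1/4&0&1/4&1/2
\end{array}
\]
From the table one reads off that
\begin{equation}\label{eq:five}
\bigl(p(u,v)-q(u)-q(v)\bigr)_+=
\begin{cases}
1&\text{between $A_0$ and $B_0$},\\
1/2&\text{between $A_0$ and $B_1$, and between $A_1$ and $B_0$},\\
0&\text{for all other pairs}.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

We shall deduce Theorem \ref{thm:main} from a statement that does not involve $G$.

\begin{theorem}\label{thm:key}
Let $K$ be a maximal triangle-free graph on $mn\le n$ vertices, all of degree greater than $mn/3$, and put
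\[
e^*=e(K)+\tfrac16(1-m^2)n^2.
\]
If $e^*>3n^2/16$, then $K$ has a charged cut of value at least $e^*$. If in addition $K$ is not bipartite, then it can be chosen with $\sum_vq(v)\ge\frac12$.
\end{theorem}

Here is an outline. Theorem \ref{thm:BT} and Lemma \ref{lem:Vega} leave only blow-ups of Andr\'asfai graphs to consider. For these we construct three kinds of charged cuts (Lemmas \ref{lem:Hall}, \ref{lem:star} and \ref{lem:edge}) and express their values through the numbers $\pi_j$. Proposition \ref{prop:cyclic} then shows that one of the three is good enough.

In the next three lemmas, $K$ is a blow-up of $\Gamma_k$ with $k\ge2$, as in Section \ref{sect:dense}. By Lemma \ref{lem:And} we have $e^*=(\frac16+\frac W{18})n^2$. We call $144\val/n^2-24$ the \emph{score} of a charged cut, so that the value is at least $e^*$ precisely when the score is at least $8W$.

The first construction is the closest to the infracolourable structures of \cite{NT}. It takes a large induced bipartite subgraph, and pays for the edges at the remaining vertices with pairs that are missing between its two sides.

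\begin{lemma}\label{lem:Hall}
Let $V_i$ and $V_j$ be adjacent classes for which $\sigma=\pi_i+\pi_j$ is as large as possible. Suppose that $\sigma\ge\frac12$, and that $\pi_z\le\sigma/2$ whenever $V_z$ is adjacent to neither of them. Then $K$ has a charged cut of score at least $8W$.
\end{lemma}

\begin{proof}
Let $A=N_i$, $B=N_j$ and $R=V(K)\setminus(A\cup B)$. The sets $A$ and $B$ are disjoint and independent, and $|R|=rn/3$ with $r=m-\sigma$. In particular $|R|\le\min\{|A|,|B|\}$. For a vertex $u$ in one of $A,B$, let $\miss(u)$ be its number of non-neighbours in the other.

\begin{claim}\label{claim:Hall}
There is a set $A_1\subseteq A$ with $|A_1|=|R|$ and $\sum_{u\in A_1}\miss(u)\ge e(R,B)$.
\end{claim}

\begin{proof}
Let $I$ be an independent set disjoint from $B$. Then $I\cup V_j$ is independent, so it lies in some $N_{i'}$ by Lemma \ref{lem:And}. The class $V_{i'}$ is adjacent to $V_j$, and the choice of $\sigma$ gives $|I|\le|N_{i'}|\le|A|$. It follows that every independent set $R'\subseteq R$ has at least $|R'|$ neighbours in $A$, since otherwise replacing these neighbours by $R'$ would enlarge $A$. By Hall's theorem, for each $v\in B$ there is an injection $\phi_v\colon N(v)\cap R\to A$ that sends every vertex to one of its neighbours.

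Assign each edge $zv$ with $z\in R$ and $v\in B$ to the vertex $u=\phi_v(z)$. As $K$ is triangle-free, $u$ is not adjacent to $v$, and $\miss(u)\ge\deg(z,B)$. Edges assigned to the same $u$ have different ends in $B$. Their number can therefore be written as $\theta(u)\miss(u)$ with $0\le\theta(u)\le1$, where $\theta(u)=0$ if there are none. Now
\[
\sum_{u\in A}\theta(u)\miss(u)=e(R,B)\qquad\text{and}\qquad
\sum_{u\in A}\theta(u)\le\sum_{z\in R}\ \sum_{v\in N(z)\cap B}\frac1{\deg(z,B)}\le|R|.
\]
So the $|R|$ vertices of $A$ with the largest values of $\miss(u)$ form a suitable set.
\end{proof}

Choose $B_1\subseteq B$ in the same way, and consider the five-part cut with $A_0=A\setminus A_1$ and $B_0=B\setminus B_1$. Both $\xi'$ and $\xi''$ have sum $|A|-|B|$, and $Q=|R|+\tau n/2$. Let $M$ be the number of non-adjacent pairs between $A$ and $B$. By \eqref{eq:five} and Claim \ref{claim:Hall},
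\[
\exc=M-\frac12\sum_{u\in A_1\cup B_1}\miss(u)\le M-\frac12e(R,A\cup B).
\]
Since $e(K)=|A||B|-M+e(R,A\cup B)+e(R)$, we obtain
\[
\val-e(K)\ge\frac{n^2-(|A|+|B|)^2}4-\frac{n|R|}4-\frac{\tau n^2}8-\frac12\sum_{z\in R}|N(z)|.
\]
Every vertex of $R$ has degree at most $(m+\sigma/2)n/3$. Hence
\begin{align*}
\frac{144(\val-e^*)}{n^2}&\ge36-4(3m-r)^2-12r-18\tau-4r(2m+\sigma)-24(1-m^2)\\
&=6\tau(2m-1)-12\tau r=6\tau(2\sigma-1)\ge0.\qedhere
\end{align*}
\end{proof}

The scores of the other two constructions are given by the quantities
\begin{equation}\label{eq:fg}
\begin{aligned}
f_j&=3(\pi_{j-1}+3\pi_j+3\pi_{j+1}+\pi_{j+2})-2(\pi_j-\pi_{j-1})^2-2(\pi_{j+1}-\pi_{j+2})^2,\\
g_j&=12X_j+6D_j-4D_j^2-6,\qquad\text{where }D_j=m-\pi_{j-1}-\pi_{j+1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:star}
For every $j$, the graph $K$ has a charged cut of score $g_j$.
\end{lemma}

\begin{proof}
Let $\xi$ be $1$ on $N_j$, $-1$ on $V_j$ and $0$ elsewhere. Let $q$ be $0$ on $N_j\cup V_j$ and $\frac12$ elsewhere, and let $q_0=0$. The excess is zero, as $V_j$ is completely joined to $N_j$. By Lemma \ref{lem:And}, $|N_j|-|V_j|=D_jn/3$ and $|N_j|+|V_j|=(D_j+2X_j)n/3$. Thus $\imb=D_j^2n^2/36$ and $Q=(3-D_j-2X_j)n/6$, which gives the stated score.
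\end{proof}

\begin{lemma}\label{lem:edge}
For every probability vector $w=(w_j)$, the graph $K$ has a charged cut of score
\begin{equation}\label{eq:F}
F(w)=\sum_jw_jf_j-6\tau+9\tau\Bigl(1-\max_j\,(w_{j-1}+w_j)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For each $j$, let $\xi_j$ and $q_{(j)}$ be the functions of the five-part cut with
\[
A_0=V_{j+1},\quad A_1=N_j\setminus V_{j+1},\quad B_0=V_j,\quad B_1=N_{j+1}\setminus V_j.
\]
All pairs in the first two lines of \eqref{eq:five} are edges of $K$, so this cut has excess zero. We have $|R|=(m-\pi_j-\pi_{j+1})n/3$, and Lemma \ref{lem:And} gives
\begin{gather*}
\sum_v\xi'(v)=(\pi_j-\pi_{j-1})\frac n3,\qquad\sum_v\xi''(v)=(\pi_{j+2}-\pi_{j+1})\frac n3,\\
\sum_vq_{(j)}(v)=(4m-\pi_{j-1}-3\pi_j-3\pi_{j+1}-\pi_{j+2})\frac n{12}.
\end{gather*}
Its score is therefore $f_j-6\tau$.

Now choose $j$ with probability $w_j$ and let $\xi=\xi_j$. Put $q=\sum_jw_jq_{(j)}$. The excess remains zero, while the imbalance and $\sum_vq(v)$ are the weighted averages of those above. On $V_j$ we have $q\ge\frac14(1-w_{j-1}-w_j)$. So we may take $q_0=\frac14\bigl(1-\max_j(w_{j-1}+w_j)\bigr)$, which raises the score by $36q_0\tau$.
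\end{proof}

The last ingredient is a statement about numbers only.

\begin{prop}\label{prop:cyclic}
Let $\ell\ge5$, and let $(\pi_j)_{j\in\bZ_\ell}$ be positive numbers with sum $m=1-\tau\le1$. Define $X_j$, $W$, $f_j$, $g_j$ and $F$ by \eqref{eq:pi}, \eqref{eq:fg} and \eqref{eq:F}. If $W>\frac38$, then at least one of the following holds.
\begin{itemize}
\item[\rm (i)] There is $j$ with $\pi_j\ge\max\{\pi_{j-1},\pi_{j+1}\}$ such that $\sigma=\pi_j+\max\{\pi_{j-1},\pi_{j+1}\}$ satisfies $\sigma\ge\frac12$ and $m-X_j<\sigma/2$.
\item[\rm (ii)] There is $j$ with $g_j\ge8W$.
\item[\rm (iii)] There is a probability vector $w$ with $F(w)\ge8W$.
\end{itemize}
\end{prop}

Assuming this proposition, we can prove both theorems.

\begin{proof}[Proof of Theorem \ref{thm:key}]
Mantel's theorem gives $e^*\le(\frac16+\frac{m^2}{12})n^2$, so $m>\frac12$. If $K$ were a blow-up of a Vega graph, then Lemma \ref{lem:Vega} would give $e^*\le3n^2/16$. By Theorem \ref{thm:BT}, $K$ is thus a blow-up of some $\Gamma_k$.

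If $k=1$, let $\xi$ be $1$ on one class and $-1$ on the other, and let $q=q_0=0$. The value is
\[
e(K)+\Bigl(\frac{1-m^2}4-\frac\tau8\Bigr)n^2=e^*+\frac{\tau(2m-1)}{24}n^2\ge e^*.
\]

Let $k\ge2$. The assumption on $e^*$ says that $W>\frac38$, so Proposition \ref{prop:cyclic} applies with $\ell=3k-1$. In cases (ii) and (iii) we use Lemmas \ref{lem:star} and \ref{lem:edge}. Consider case (i). As $V_{j-1}$ and $V_{j+1}$ are not adjacent, any two adjacent classes $V_i,V_{i'}$ other than $V_j$ satisfy
\[
\pi_i+\pi_{i'}\le\max\{\pi_{j-1},\pi_{j+1}\}+m-X_j<\sigma.
\]
So an adjacent pair with the largest sum contains $V_j$, and this sum is at least $\sigma$. A class $V_z$ adjacent to neither member of the pair has $z\notin\{j-1,j,j+1\}$, whence $\pi_z\le m-X_j<\sigma/2$. Therefore Lemma \ref{lem:Hall} applies.

Finally, each cut used for $k\ge2$ is an average of cuts that give charge $\frac12$ to every vertex outside some induced bipartite subgraph. As $K$ is not bipartite, $\sum_vq(v)\ge\frac12$.
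\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma=\delta(G)-\frac34n\ge0$, and let $H$ be a triangle-free spanning subgraph of $G$. Starting from $H$, repeatedly delete a vertex whose current degree is at most one third of the current number of vertices. Let $T$ be the set of deleted vertices, and let $H_0$ be the graph that remains, possibly with no vertices. Add edges to $H_0$ to obtain a maximal triangle-free graph $K$; the new edges need not belong to $G$. Write $v(K)=mn$, and define $e^*$ as in Theorem \ref{thm:key}.

At most $\sum_{i=mn+1}^n\lfloor i/3\rfloor$ edges were deleted. The difference $\lfloor i/3\rfloor-(2i-1)/6$ equals $\frac16$, $-\frac16$ or $-\frac12$ according as $i\equiv0$, $1$ or $2\pmod3$. Consequently,
\[
e(H)\le e^*-|E(K)\setminus E(G)|+\eta,
\]
where $\eta=\frac16$ if $|T|=1$, and $\eta=0$ otherwise. If $e^*\le3n^2/16$, put $Q=n/4$, and note that $b(G)\ge e(G)/2\ge e^*+\gamma Q$. If not, let $Q$ be the total charge of the cut given by Theorem \ref{thm:key}, and apply Lemma \ref{lem:cut}. In both cases
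\begin{equation}\label{eq:final}
b(G)\ge e(H)+\gamma Q-\eta.
\end{equation}
As $b(G)$ and $e(H)$ are integers, $b(G)\ge e(H)$. This proves (1).

For (2) we have $\gamma\ge\frac14$. Suppose that $H$ is not bipartite, so that $n\ge5$. We show that $b(G)>e(H)$. If $e^*\le3n^2/16$, this follows from \eqref{eq:final}. Otherwise $Q\ge|T|/4$, and $Q\ge|T|/4+\frac12$ if $K$ is not bipartite. Since $T\ne\emptyset$ when $K$ is bipartite, we have $\gamma Q>\eta$ unless $K$ is bipartite and $|T|=1$. In that case, adding the deleted vertex to the better side of $H_0$ gives
\[
b(G)\ge e(H_0)+\delta(G)/2>e(H_0)+n/3\ge e(H).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:cyclic}}\label{sect:cyclic}

Throughout this section we assume the hypotheses of Proposition \ref{prop:cyclic}. We first treat two situations in which much of the mass lies in one place (Lemmas \ref{lem:heavy} and \ref{lem:peak}). In all other cases we average the $f_j$ around the whole cycle (Lemma \ref{lem:average}). This yields (iii) unless the weights of the average are concentrated, and then (ii) holds (Lemma \ref{lem:concentrated}).

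When an index $j$ has been fixed, we write
\begin{gather*}
(a',a,b,c,d)=(\pi_{j-2},\pi_{j-1},\pi_j,\pi_{j+1},\pi_{j+2}),\\
X=a+b+c,\qquad\eps=X-\tfrac12,\qquad\zeta=m-X,\qquad J=aa'+cd.
\end{gather*}
As $\ell\ge5$, we have $a'+d\le\zeta$. Since $W=\sum_i\pi_i^2+2\sum_i\pi_i\pi_{i+1}$,
\begin{equation}\label{eq:W}
W\le X^2-2ac+2J+\zeta^2.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:id}
9\bigl(\tfrac12+z\bigr)-10\bigl(\tfrac12+z\bigr)^2-8\bigl(\tfrac12-z-\tau\bigr)^2-6\tau=z(7-18z)+\tau(2-16z-8\tau).
\end{equation}
Note that (iii) holds as soon as some convex combination of the $f_j$ is at least $8W+6\tau$.

\begin{lemma}\label{lem:heavy}
If $\pi_i+\pi_{i+1}\ge\frac12$ for some $i$, then {\rm (i)} or {\rm (iii)} holds.
\end{lemma}

\begin{proof}
Reversing the cycle if necessary, choose $j$ so that $\sigma=b+c$ is the largest sum of two consecutive terms and $b\ge c$. Then $a\le c$ and $d\le b$. Write $\sigma=\frac12+s$. If (i) fails, then $\zeta\ge\sigma/2$, and so
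\[
0\le s\le\tfrac16\qquad\text{and}\qquad\tau\le\tfrac14-\tfrac32s-a.
\]
Put $\Delta=f_j-6\tau-8W$. Expanding $f_j$ and using \eqref{eq:W}, we find that
\begin{align*}
\Delta\ge{}&\bigl[9\sigma-10\sigma^2-8(a+\zeta)^2-6\tau\bigr]\\
&+4bc-a(12b+2a-3)-d(12c+2d-3)+16a(\zeta-a').
\end{align*}
By \eqref{eq:id} with $z=s$, the square bracket is at least
\[
s(7-18s)+\tau(8a-4s)\ge6s-12s^2+8a\tau\ge4s+8a\tau.
\]
Let $u=\tau+\zeta-a'=\frac12-s-a-a'$. Then $u\ge\zeta-a'\ge d$, and
\begin{equation}\label{eq:Delta}
\Delta\ge4s+4bc-a(12b+2a-3)-d(12c+2d-3)+8a(u+d).
\end{equation}

Suppose first that $c\ge\frac16$. Replace $u$ by $d$ in \eqref{eq:Delta}. The resulting lower bound is concave in $a\in[0,c]$ and in $d\in[0,b]$ separately. Its values at the four corners are
\[
4s+4bc,\qquad4s+b(3-8c-2b),\qquad(4-8c)s+c(6c-1),\qquad4s+\sigma(3-2\sigma).
\]
These are non-negative, because $\sigma\le\frac23$, $c\le\frac13$ and $3-8c-2b\ge3-5\sigma\ge-5s$. Hence $\Delta\ge0$.

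Now suppose that $c<\frac16$. Since $d\le\zeta\le\frac12$, we have $12c+2d\le3$. So $\Delta\ge h(a)$, where
\[
h(z)=4s+4bc-z(12b+2z-3-8u).
\]
The function $h$ is concave, with $h(0)\ge4s+c$ and $h(c)\ge2s+c(6c-1+8u)$. We are thus done if $u\ge\frac18$. Assume that $u<\frac18$. Using $b\ge\frac14$, $a'\le\frac12$ and $d\le u$, we get
\begin{align*}
f_{j-1}-f_j&=-(c-a)(6-4b)+a'(3+4a-2a')-d(3+4c-2d)\\
&\ge-5(c-a)+2a'-4u=1-2s-6u-5c+3a.
\end{align*}
Therefore $\frac15f_{j-1}+\frac45f_j-6\tau-8W\ge\tilde h(a)$, where $\tilde h(z)=h(z)+\frac15(1-2s-6u-5c+3z)$. This function is concave, $\tilde h(0)>0$, and
\[
\tilde h(c)\ge c(6c-1+8u)+\tfrac15(1-2c-6u).
\]
The right-hand side is linear in $u$. It equals $6c^2-\frac75c+\frac15$ at $u=0$ and $6c^2-\frac25c+\frac1{20}$ at $u=\frac18$, and both quadratics have negative discriminant. So $\tilde h(a)>0$, and (iii) holds.
\end{proof}

For the rest of the section we may assume that
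\begin{equation}\label{eq:light}
\pi_i+\pi_{i+1}\le\tfrac12\quad\text{for all $i$}.
\end{equation}
This gives $\eps\le\min\{a,c\}$ at every index. Call a triple $(a,b,c)$ of positive numbers a \emph{peak} if
\[
a+c\le\tfrac18\qquad\text{and}\qquad a+b+c\ge\tfrac12+(a+c)^2.
\]

\begin{lemma}\label{lem:peak}
If \eqref{eq:light} holds and some $(\pi_{j-1},\pi_j,\pi_{j+1})$ is a peak, then {\rm (iii)} holds.
\end{lemma}

\begin{proof}
Let $A=a+c$. Then $A^2\le\eps\le\frac1{16}$ and $\max\{a,c\}\le\frac18-\eps$. If $\tau\ge\frac14$, then $\zeta\le\frac14-\eps$, and \eqref{eq:W} gives
\[
W\le\bigl(\tfrac12+\eps\bigr)^2+\bigl(\tfrac14-\eps\bigr)\bigl(\tfrac12-3\eps\bigr)=\tfrac38-\tfrac14\eps+4\eps^2\le\tfrac38,
\]
a contradiction. So $\tau<\frac14$. We have
\[
f_j=9X-2X^2+4bA+4ac-a(6-4b)+d(3+4c-2d),
\]
and the last term is at least $2d$. The same holds for $f_{j-1}$ with $(a,c,d)$ replaced by $(c,a,a')$. Since $2J/A\ge16J$, it follows from \eqref{eq:W} and \eqref{eq:id} that
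\[
\frac{cf_j+af_{j-1}}A-6\tau-8W\ge\eps(7-18\eps)+\tau(2-16\eps-8\tau)+4bA-\frac{ac}A(12-8b-20A).
\]
The first two terms on the right add up to at least $\eps(3-18\eps)\ge\eps$. As $ac\le A^2/4$, the last two add up to at least $A(6b+5A-3)=A(6\eps-A)\ge-\eps$.
\end{proof}

We now define the weights of the average. Let each index $j$ divide its mass $\pi_j$ between the pairs $\{j-1,j\}$ and $\{j,j+1\}$ in the ratio $\pi_{j-1}:\pi_{j+1}$. The pair $\{j,j+1\}$ receives
\[
\omega_j=\frac{\pi_j\pi_{j+1}}{\pi_{j-1}+\pi_{j+1}}+\frac{\pi_j\pi_{j+1}}{\pi_j+\pi_{j+2}},
\]
and $\sum_j\omega_j=m$. For positive numbers $a,b,c,d$, put
\[
A=a+c,\quad B=b+d,\quad U=c-a,\quad V=b-d,\quad Z=B-A,\quad S=A+B,
\]
and
\begin{equation}\label{eq:Phi}
\Phi(a,b,c,d)=2Z^2-Z(V-U)+\frac{2B}AU^2+\frac{2A}BV^2-S\bigl((U+V)^2+Z^2\bigr).
\end{equation}
The following inequality is verified in Section \ref{sect:missing}.

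\begin{lemma}\label{lem:local}
Let $a,b,c,d$ be positive numbers such that $a+b$, $b+c$ and $c+d$ are at most $\frac12$. If neither $(a,b,c)$ nor $(b,c,d)$ is a peak, then $\Phi(a,b,c,d)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:average}
If \eqref{eq:light} holds and no three consecutive terms form a peak, then $\sum_j\omega_jf_j\ge8W$.
\end{lemma}

\begin{proof}
In the $j$th term of each sum below, $(a,b,c,d)$ stands for $(\pi_{j-1},\pi_j,\pi_{j+1},\pi_{j+2})$. By the way in which the masses were divided,
\[
W=\sum_jbc\Bigl(\frac{a+b+c}A+\frac{b+c+d}B\Bigr).
\]
Let $\psi_j=4abcU/A^2$, so that $\psi_{j+1}=-4bcdV/B^2$. We add $\sum_j(\psi_{j+1}-\psi_j)=0$ and use $2(b-a)^2+2(c-d)^2=(U+V)^2+Z^2$ to obtain
\begin{multline*}
\sum_j\omega_jf_j-8W=\sum_j\frac{bc}{AB}\Bigl[B\Bigl(b+c-5a+3d-\frac{4aU}A\Bigr)\\
+A\Bigl(b+c-5d+3a-\frac{4dV}B\Bigr)-S\bigl((U+V)^2+Z^2\bigr)\Bigr].
\end{multline*}
The expressions multiplying $B$ and $A$ are $2Z+U-V+2U^2/A$ and $-2Z+V-U+2V^2/B$, respectively. So the square bracket equals $\Phi(a,b,c,d)$, and Lemma \ref{lem:local} applies.
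\end{proof}

We need one more lemma, whose proof is also in Section \ref{sect:missing}.

\begin{lemma}\label{lem:concentrated}
If \eqref{eq:light} holds and $9(\omega_{j-1}+\omega_j)>3m+8W$, then $g_j\ge8W$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
By Lemmas \ref{lem:heavy}, \ref{lem:peak} and \ref{lem:concentrated}, we may assume that \eqref{eq:light} holds, that there is no peak, and that $9(\omega_{j-1}+\omega_j)\le3m+8W$ for all $j$. Let $w_j=\omega_j/m$. Lemma \ref{lem:average} gives
\[
F(w)\ge\frac{8W}m+3\tau-\frac{\tau(3m+8W)}m=8W.\qedhere
\]
\end{proof}

\section{Missing proofs}\label{sect:missing}

\subsection{Proof of Lemma \ref{lem:Vega}}

Let $K$ be a blow-up of $\Upsilon=\Upsilon_i^{\mu\nu}$. For a vertex $z$ of $\Upsilon$, let its class have size $\alpha_zv(K)$, and let the vertices of this class have degree $(\frac13+\eta_z)v(K)$. Then $\eta_z>0$ and $2e(K)/v(K)^2=\frac13+\sum_z\alpha_z\eta_z$. We must show that $\sum_z\alpha_z\eta_z\le\frac1{24}$.

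We use the regular weighting $\rho$ of $\Upsilon$ from \cite{BT}:
\begin{gather*}
\begin{array}{c|cccccc}
z&a&b&c&u&v&w\\ \hline
\rho(z)&3i-2&3i-2-\nu&3i-3&3i-2-\mu&3i-2-\mu-\nu&3i-3-\mu
\end{array}\\[4pt]
\begin{array}{c|cccccc}
z&x&y&0&i-1&2i-1&\text{all others}\\ \hline
\rho(z)&1+\mu&1-\mu&1+\nu&3-\nu&1-\nu&3
\end{array}
\end{gather*}
The red, green and blue sets have weights $3i-2$, $3i-2-\nu$ and $3i-3$. The neighbours in $\Gamma_i$ of a red, green or blue vertex of $\Upsilon$ have total weight $3i-2-\nu$, $3i-2+\nu$ or $3i-\nu$, respectively. It follows that every neighbourhood in $\Upsilon$ has weight $D=9i-6-\mu-\nu$, and that the total weight is $3D-1$. Double counting gives $\sum_z\rho(z)(\frac13+\eta_z)=D$, that is,
\begin{equation}\label{eq:rho}
\sum_z\rho(z)\eta_z=\tfrac13.
\end{equation}
It therefore suffices to show that $\alpha_z\le\rho(z)/8$ for every vertex $z$ of $\Upsilon$.

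As $\Upsilon$ is not bipartite, it has an edge neither end of which is adjacent to $z$. These ends have disjoint neighbourhoods, so $\alpha_z<\frac13$. This settles the case $\rho(z)\ge3$. The remaining vertices are listed below, each with a set $S_z$ of six vertices.
\[
\begin{array}{l|l}
z&S_z\\ \hline
x\text{ and, if present, }y&a,\ b,\ c,\ u,\ v,\ w\\
0\text{ and, if present, }2i-1&a,\ b,\ u,\ v,\ i-1,\ i\\
i-1,\text{ when }\nu=1&a,\ c,\ u,\ w,\ 0,\ 3i-2\\
w,\text{ when }i=2\text{ and }\mu=1&a,\ b,\ x,\ 1,\ 2,\ 4\\
v,\text{ when }i=2\text{ and }\mu=\nu=1&a,\ c,\ x,\ 0,\ 2,\ 4
\end{array}
\]
In each row, every vertex of $\Upsilon$ has at least two neighbours in $S_z$, and $z$ has three. (The count in the first row is known; see \cite[Fact 4.1]{BMM}.) Adding the six degrees gives $\alpha_z\le\sum_{z'\in S_z}\eta_{z'}$. Moreover, every member of $S_z$ has weight at least $3$ if $\rho(z)=1$, and at least $2$ if $\rho(z)=2$. By \eqref{eq:rho}, $\alpha_z\le\frac19$ in the first case and $\alpha_z\le\frac16$ in the second. \qed

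\subsection{Proofs of Lemmas \ref{lem:local} and \ref{lem:concentrated}}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Reversing the order of $a,b,c,d$ does not change $\Phi$, so we may assume that $Z\ge0$. Note that $S\le1$. Put $y=V/B\in(-1,1)$, and rewrite \eqref{eq:Phi} as
\begin{equation}\label{eq:Phi2}
\Phi=2Z^2-Z(V-U)+2U^2+2V^2+2Z\Bigl(\frac{U^2}A-\frac{V^2}B\Bigr)-S\bigl((U+V)^2+Z^2\bigr).
\end{equation}
Since $U^2/A\ge2yU-Ay^2$ and $V^2/B=2yV-By^2$, we have
\[
\Phi\ge(1+2y^2)Z^2-(1+4y)Z(V-U)+(V-U)^2.
\]
This form has discriminant $8y^2+8y-3$, which is negative for $-1<y\le0$. So we may assume that $y>0$.

Let $\alpha=b-a$, $\beta=a-d$ and $\gamma=c-d$, so that $U=\gamma-\beta$, $V=\alpha+\beta$ and $Z=\alpha-\gamma$. Put $\lambda=d/B=\frac12(1-y)$ and $h=S-\frac12$. Discarding the term $2ZU^2/A$ from \eqref{eq:Phi2}, we get
\begin{align}
\Phi&\ge-2h(\alpha^2+\gamma^2)+2\gamma^2+4\beta^2+4\lambda ZV\notag\\
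&=2(\lambda-h)(\alpha^2+\gamma^2)+2\lambda(V-\gamma)^2+(4-2\lambda)\beta^2+2y\gamma^2.\label{eq:Phi3}
\end{align}
Suppose that $\Phi<0$. Then $h>\lambda>0$. We show that $(a,b,c)$ is a peak.

Let $\eps=a+b+c-\frac12=h-d$. Then $\eps\le\min\{a,c\}$ and $b\le\frac12-\eps$, so
\[
d<hB\le(\eps+d)\bigl(\tfrac12-\eps+d\bigr)=d+(\eps-d)\bigl(\tfrac12-h\bigr).
\]
As $h\le\frac12$, the number $\theta=\eps-d$ is positive. We also have $\theta\le\min\{\beta,\gamma\}$ and $\alpha\ge\gamma>0$. In particular $d<c$, whence $B\le\frac12$, $\lambda\ge2d$ and $y\ge2V\ge2\theta$. Thus $h-\lambda\le\theta$, and \eqref{eq:Phi3} yields
\begin{equation}\label{eq:theta}
2\theta\alpha^2>2\lambda(V-\gamma)^2+(4-2\lambda)\beta^2+(2y-2\theta)\gamma^2.
\end{equation}

Since $2\lambda+y=1$, the right-hand side is at least
\[
2\lambda(V-\gamma)^2+y\gamma^2+3\beta^2\ge2\lambda yV^2+3\beta^2.
\]
Using $\theta\le\beta$ and $\alpha\le V\le y/2$, we deduce that
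\[
\lambda y<\theta\le\beta<\tfrac23\alpha^2\le\tfrac16y^2.
\]
Hence $\theta<\frac16$, $\lambda<\frac18$ and $y>\frac34$. Now
\[
2\lambda(V-\gamma)^2+\tfrac14\gamma^2\ge\frac{2\lambda}{1+8\lambda}V^2\ge2d\alpha^2,
\]
and so \eqref{eq:theta} gives
\begin{equation}\label{eq:theta2}
2\theta>2d+\alpha^{-2}\bigl(\tfrac{15}4\beta^2+\tfrac{11}{12}\gamma^2\bigr).
\end{equation}
As $\theta\le\beta$, it follows that
\[
A=\beta+\gamma+2d<3\beta+\gamma-\alpha^{-2}\bigl(\tfrac{15}4\beta^2+\tfrac{11}{12}\gamma^2\bigr)\le\bigl(\tfrac35+\tfrac3{11}\bigr)\alpha^2<\tfrac89\alpha^2.
\]
Since $0<\alpha\le\frac12-A$, this forces $A<\frac18$, and in particular $2d<\frac18$. Finally, \eqref{eq:theta2} and the Cauchy--Schwarz inequality show that
\[
\eps=\theta+d>8(2d)^2+\tfrac{15}2\beta^2+\tfrac{11}6\gamma^2\ge\frac{A^2}{\frac18+\frac2{15}+\frac6{11}}>A^2.
\]
So $(a,b,c)$ is a peak, contrary to the assumption.
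\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concentrated}]
We use the notation of Section \ref{sect:cyclic}, and write $D=D_j=b+\zeta$. Then $g_j=12\eps+6D-4D^2$, and
\[
\omega_{j-1}+\omega_j=X-\frac{aa'}{b+a'}-\frac{cd}{b+d}\le X-\frac JD.
\]
The hypothesis gives $6X-3\zeta-9J/D>8W\ge3$, and therefore
\begin{equation}\label{eq:J}
8W<6X\qquad\text{and}\qquad0<3J<D(2\eps-\zeta).
\end{equation}
As $b\le\frac12-\eps$ and $\zeta\le\min\{2\eps,\frac12-\eps\}$, we have $D\le\frac23$.

Suppose that $g_j<8W$. Multiplying all $\pi_i$ by $t\in(0,1]$ preserves both hypotheses stated in the lemma, and turns $g_j-8W$ into
\[
t(12X+6D)-t^2(4D^2+8W)-6.
\]
This is increasing in $t$, because $16W<12X$ and $8D^2<6D$. After such a scaling we may thus assume that $W=\frac38$ and $g_j<3$. Our derivation of \eqref{eq:J} and of $D\le\frac23$ remains valid for the scaled sequence. The inequality $g_j<3$ says that
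\[
\eps<\eta:=\tfrac14-\tfrac12D+\tfrac13D^2.
\]
Both $a$ and $c$ are at most $\frac12-b$, and their sum is $\eps+\frac12-b$. So $ac\ge\eps(\frac12-b)$, and \eqref{eq:W} gives
\begin{equation}\label{eq:W2}
W\le\tfrac14+\eps^2+2\eps b+\zeta^2+2J\le\tfrac14+\eta^2+2\eta D+E,\qquad\text{where }E=\zeta^2-2\eta\zeta+2J.
\end{equation}

We claim that $E\le\frac1{36}$. If $\zeta\le2D/9$, we use $J\le(\frac12-b)\zeta$ to get
\[
E\le\zeta\bigl(\tfrac12-D-\tfrac23D^2+3\zeta\bigr)\le\tfrac1{27}D(3-2D-4D^2)_+\le\tfrac1{27}D\bigl(\tfrac{13}4-4D\bigr)<\tfrac1{36}.
\]
If $\zeta\ge2D/9$, we use \eqref{eq:J}, which gives $\zeta<2\eta$ and
\[
E\le(2\eta-\zeta)\bigl(\tfrac23D-\zeta\bigr)\le\tfrac49D\bigl(2\eta-\tfrac29D\bigr)=\tfrac49P(D),\qquad P(D)=D\bigl(\tfrac12-\tfrac{11}9D+\tfrac23D^2\bigr).
\]
For $D\le\frac13$ we have $P(D)\le D(\frac12-D)\le\frac1{16}$. The polynomial $P$ decreases on $[\frac13,\frac23]$, as its derivative is convex and negative at both ends. This proves the claim.

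Lastly, since $D\le\frac23$,
\begin{align*}
36\bigl(\eta^2+2\eta D-\tfrac1{16}\bigr)&=9D-21D^2+12D^3+4D^4\\
&\le9D-21D^2+15D^3=\tfrac{11}9-\tfrac19(3D-1)^2(11-15D)\le\tfrac{11}9.
\end{align*}
By \eqref{eq:W2}, $W\le\frac5{16}+\frac{11}{324}+\frac1{36}=\frac5{16}+\frac5{81}<\frac38$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sect:concluding}

Theorem \ref{thm:main} has an asymptotic version for every fixed graph $L$ of chromatic number three. An $L$-free graph on $n$ vertices has $o(n^3)$ triangles \cite{Erdos64}, so by the removal lemma \cite{RS} it can be made triangle-free by deleting $o(n^2)$ edges. Hence, if $\delta(G)\ge3n/4$, then a largest $L$-free subgraph of $G$ has $b(G)+o(n^2)$ edges.

Theorems \ref{thm:BKS} and \ref{thm:main} determine the leading term of the minimum degree that forces $t(G)=b(G)$. We have not determined its exact value for a given $n$. Nor do we know whether Theorem \ref{thm:main}(2) remains true when $\delta(G)=3n/4$.

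For $r\ge4$, one can ask which minimum degree guarantees that the largest $K_r$-free and the largest $(r-1)$-partite subgraphs have the same size. The bounds in \cite{QXG} leave a gap for every such $r$. The proof of Lemma \ref{lem:cut} carries over to partitions into $r-1$ parts, and it would be interesting to know whether charged cuts give the right constant there too.

\end{document}
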